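\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Ball}{\mathcal{B}}

\begin{document}
\title{Fast Approximation of Centrality in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Social networks are often directed, but the known near-linear-time
approximations of closeness centrality in general graphs require
symmetric distances. We give a randomized algorithm that estimates the
centrality of every vertex of a weighted directed graph within a
$(1+\epsilon)$ factor in time $\tO(n\sqrt m/\epsilon^2)$. This is
subquadratic for sparse graphs and near-linear for dense ones. At every
density the bound is optimal for combinatorial algorithms, even for
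constant-factor approximation, unless Boolean matrix multiplication has a
truly subcubic combinatorial algorithm. Fast matrix multiplication reduces
the time for sparse graphs to $O(n^{1.407})$. We also show that a
near-linear number of distance queries suffices for any asymmetric
distance function.
\end{abstract}

\section{Introduction}

Social network analysis ranks the members of a group by their positions in
a graph of relationships. Many such relationships run in only one
direction, as when one agent follows, cites, or links to another. Among
the oldest rankings is {\em closeness centrality}
\cite{Bavelas50,Beauchamp65}. In a strongly connected graph $G=(V,E)$ with
$n$ vertices and $m$ edges of positive weight, the centrality of $v$ is
$$c_v=\frac{n-1}{S(v)},\qquad S(v)=\sum_{u\in V}d(v,u),$$
where $d(v,u)$ is the length of a shortest directed path from $v$ to
$u$.\footnote{For incoming distances, reverse the edges. If $G$ is not
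strongly connected, only the set $R$ of vertices that reach every vertex
has nonzero centrality, and $R$ can be found in linear time. Join each
vertex outside $R$ to one vertex of $R$ by an edge of $n$ times the largest
weight. The result is strongly connected, and distances from $R$ are
unchanged. We do not consider variants that average only over reachable
vertices.}
Our goal is to estimate every $c_v$, or equivalently every $S(v)$, with
small relative error.

An all-pairs shortest-paths (APSP) computation gives the exact values in
time $O(mn+n^2\log n)$ \cite{FT87}. Zwick's approximate APSP algorithm
\cite{Zwick02} gives them within a $(1+\epsilon)$ factor in time
$\tO(n^\omega/\epsilon)$, where $N\times N$ matrices can be multiplied in
$O(N^\omega)$ operations. Both take at least quadratic time, however sparse
the graph. Eppstein and Wang \cite{EW01} showed that searches from
$O(\epsilon^{-2}\log n)$ random vertices estimate every average distance to
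within $\epsilon$ times the diameter. This is a small relative error in
networks with the small world property.

For undirected graphs the small world assumption is no longer needed. Indyk
\cite{Indyk99} and Thorup \cite{Thorup05} approximated the most central
vertex in near-linear time. Cohen, Delling, Pajor, and Werneck
\cite{CDPW14}, and then Chechik, Cohen, and Kaplan \cite{CCK15}, did the
same for all centralities. These proofs rely on symmetry. In directed
graphs they cover the round-trip distance $d(v,u)+d(u,v)$, and for one-way
distances Cohen et al.\ give only a method without worst-case guarantees.
In an {\em unweighted} directed graph, an argument of Goldreich and Ron
\cite{GR08} shows that $\tO(\sqrt n/\epsilon^2)$ uniform samples suffice,
for a time of $\tO(m\sqrt n/\epsilon^2)$. For weighted directed graphs we
know of no earlier guarantee that avoids solving APSP exactly or
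approximately.

In this paper we determine the cost of the directed problem for
combinatorial algorithms. We estimate all centralities within a
$(1+\epsilon)$ factor, with high probability, in time
$\tO(n\sqrt m/\epsilon^2)$ and linear space
(Theorem~\ref{thm:main}). The algorithm uses only sampling and Dijkstra's
algorithm, and makes no assumption about the weights or the diameter.
Conversely, a polynomial improvement of the bound $n\sqrt m$, at any
density and for any constant approximation factor, would give a truly
subcubic combinatorial algorithm for Boolean matrix multiplication
(Theorem~\ref{thm:lower}). The same reduction shows that a near-linear
algorithm of any kind would detect triangles in near-quadratic time. This
is evidence that the undirected results cannot be extended to directed
graphs.

Fast matrix multiplication does help. With it we obtain time
$\tO((mn)^{\omega/(\omega+1)}/\epsilon^3)$ (Theorem~\ref{thm:fast}). For
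$m=O(n)$, fixed $\epsilon$, and polynomially bounded weights, this is
$O(n^{1.407})$ using $\omega<2.372$ \cite{ADVXXZ25}, and $O(n^{1.385})$
using the recently announced exponent $9/4$ \cite{OpenAI26}.

Finally, the difficulty lies in computing distances, and not in the number
of distances needed. We show that $O(\epsilon^{-2}n\log^2 n)$ queries to
any asymmetric distance function suffice (Theorem~\ref{thm:query}). It
follows that all centralities in a directed planar network can be
approximated in near-linear time.

Throughout, $0<\epsilon\le 1/4$, $n\ge3$, and $G$ has no loops or parallel
edges. High probability means probability $1-O(1/n)$. Arithmetic on weights
has unit cost, and $\tO$ hides polylogarithmic factors.

\section{The Algorithm}\label{sec:alg}

A uniform sample can miss the few distant vertices that dominate $S(v)$.
Our algorithm LAYERS therefore makes many short searches and a few long
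ones. It cuts each distance $d(v,u)$ into layers, and samples the layers
near $u$, which are cheap to explore, more often than those far from $u$.
Sampling the terms of a telescoping sum at different rates is the idea of
multilevel Monte Carlo \cite{Giles08}, and truncated searches were used for
distance estimation by Aingworth et al.\ \cite{ACIM99}.

Let $\Lambda$ be $n$ times the largest weight, so that $\Lambda$ exceeds
every distance. Let $\rho_K(u)$ be the $K$th smallest of the $n$ distances
$d(x,u)$, $x\in V$, and let $\rho_K(u)=\Lambda$ for $K>n$. Given radii
$$0=r_0(u)\le r_1(u)\le\dots\le r_{J+1}(u)=\Lambda,$$
define the part of a length $y$ that lies in layer $j$ of $u$ to be
$$f_{j,u}(y)=\min\{y,r_{j+1}(u)\}-\min\{y,r_j(u)\}.$$
This function is nondecreasing, and is constant for $y\ge r_{j+1}(u)$.

\medskip
\noindent{\bf Algorithm LAYERS:}
\begin{enumerate}
\item Let $k=\lceil 9\epsilon^{-2}\ln n\rceil$, and let $J$ be the largest
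integer with $2^J\le\min\{n,\sqrt{m+n\log n}\}$. The radii are
$r_j(u)=\rho_{2^j}(u)$ for $0\le j\le J$.
\item For $j=0,\dots,J$, place each vertex in a set $T_j$ with probability
$p_j=\min\{1,k/2^j\}$. All choices are independent.
\item For each $j$ and each $u\in T_j$, run Dijkstra's algorithm backwards
from $u$. If $j<J$, stop once $2^{j+1}$ vertices have been settled.
\item For each vertex $v$, output $\hat c_v=(n-1)/\hat S(v)$, where
$$\hat S(v)=\sum_{j=0}^{J}\frac1{p_j}\sum_{u\in T_j}f_{j,u}(d(v,u)).$$
\end{enumerate}

Since $\sum_j f_{j,u}(y)=y$ for $0\le y\le\Lambda$, the expected value of
$1/\hat c_v$ is exactly $1/c_v$. To bound the error we use the following
form of Bernstein's inequality, obtained by noting that the variance of $X$
is at most $b\mu$.

\begin{lemma}[Bernstein; see \cite{BLM13}]\label{lem:bern}
Let $X$ be a sum of independent random variables with values in $[0,b]$,
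and let $E[X]\le\mu$. Then for $0<\xi\le1$,
$$\Pr\bigl\{|X-E[X]|\ge\xi\mu\bigr\}\le 2e^{-\xi^2\mu/(3b)}.$$
\end{lemma}

The next observation takes the place of symmetry. It bounds the error of a
truncated search into $u$ in terms of the unknown $S(v)$, for all $v$ at
once.

\begin{lemma}\label{lem:key}
For all vertices $v,u$ and all $1\le K\le n$,
$$d(v,u)-\rho_K(u)\le S(v)/K.$$
\end{lemma}

\begin{proof}
At least $K$ vertices $x$ have $d(x,u)\le\rho_K(u)$. By the triangle
inequality, each has $d(v,x)\ge d(v,u)-\rho_K(u)$. The distances from $v$
to $K$ of them sum to at most $S(v)$.
\end{proof}

We state the error bound in a slightly more general form, for use in the
next section. For $0<\lambda\le1$, let $\hat S_\lambda(v)$ be the sum in
step~4 with $\lambda d(v,u)$ in place of $d(v,u)$.

\begin{lemma}\label{lem:error}
Suppose that $2^J\le n$, that the radii are fixed before step~2, and that
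$r_j(u)\ge\rho_{2^j}(u)$ for all $u$ and all $j\le J$. Then for each $v$
and $\lambda$,
$$\Pr\bigl\{|\hat S_\lambda(v)-\lambda S(v)|\ge\epsilon S(v)\bigr\}
\le 2/n^3.$$
\end{lemma}

\begin{proof}
The expected value of $\hat S_\lambda(v)$ is $\lambda S(v)$. By
Lemma~\ref{lem:key},
$$0\le f_{j,u}(\lambda d(v,u))\le\max\{0,\,d(v,u)-r_j(u)\}\le S(v)/2^j.$$
Pairs $(j,u)$ with $p_j=1$ contribute constants. The other pairs contribute
independent random variables, each between $0$ and
$S(v)/(2^jp_j)=S(v)/k$. Lemma~\ref{lem:bern} with $\mu=S(v)$ and
$b=S(v)/k$ bounds the probability by $2e^{-\epsilon^2k/3}\le2/n^3$.
\end{proof}

Taking $\lambda=1$, with high probability every $\hat S(v)$ has relative
error at most $\epsilon$.

It remains to bound the time. Sort the incoming edges of each vertex by
weight, once, in time $O(m\log n)$. A search that stops after settling $K$
vertices need only scan the $K$ lightest edges into each settled vertex.
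Indeed, while fewer than $K$ vertices are settled, any vertex with a
skipped edge has a scanned edge of no greater weight from an unsettled
vertex. The skipped edges therefore cannot lower the smallest tentative
distance. With Fibonacci heaps \cite{FT87} such a search takes time
$O(K^2)$, and a complete search takes time $O(m+n\log n)$.

The search from $u\in T_j$ finds $r_j(u)$ and $r_{j+1}(u)$. Any vertex $v$
that it does not settle has $d(v,u)\ge r_{j+1}(u)$, and so receives the
term $(r_{j+1}(u)-r_j(u))/p_j$, which does not depend on $v$. We add this
term to one global total, and record a correction at each settled vertex.
Thus step~4 costs no more than step~3.

If $p_j<1$ then $np_j\ge k$. So Lemma~\ref{lem:bern} shows that, with high
probability,
\begin{equation}\label{eq:size}
|T_j|\le 2kn/2^j\qquad\mbox{for all }j.
\end{equation}
Since $2^J=\Theta(\sqrt{m+n\log n})$, the searches take total time
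$$\sum_{j<J}\frac{2kn}{2^j}\,O(4^j)+\frac{2kn}{2^J}\,O(m+n\log n)
=O\bigl(kn\sqrt{m+n\log n}\bigr).$$
Running the algorithm with $\epsilon/2$ in place of $\epsilon$, we obtain
our main result.

\begin{theorem}\label{thm:main}
With high probability, LAYERS estimates the centrality of every vertex of a
weighted directed graph within a $(1+\epsilon)$ factor, in time
$O\bigl(\frac{\log n}{\epsilon^2}\,n\sqrt{m+n\log n}\bigr)$ and space
$O(m)$.
\end{theorem}

\section{A Faster Algorithm for Sparse Graphs}\label{sec:fast}

In this section the weights lie in $[1,W]$, and $\tO$ also hides factors
polylogarithmic in $W/\epsilon$. The searches of one level of LAYERS settle
only $\tO(n/\epsilon^2)$ vertices in all, counted with multiplicity. Hence
few vertices are settled by many searches. Following the heavy--light
method of Alon, Yuster, and Zwick \cite{AYZ97}, we treat those vertices by
matrix multiplication.

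\begin{lemma}[Zwick \cite{Zwick02}]\label{lem:zwick}
In a directed graph with $N$ vertices and weights in $[1,nW]$, one can
compute for every pair of vertices a value between its distance and
$1+\epsilon$ times its distance, in total time $\tO(N^\omega/\epsilon)$.
\end{lemma}

\begin{lemma}\label{lem:batch}
Let $T\subseteq V$ be a set of targets, each with a radius $r(u)$ and a
ball $\Ball(u)=\{x:d(x,u)<r(u)\}$. Suppose that
$\sum_{u\in T}|\Ball(u)|\le M$, and let $P$ be a positive integer. In time
$$\tO\bigl(mP+(|T|+M/P)^\omega/\epsilon\bigr)$$
one can compute values $\delta(x,u)\ge d(x,u)$, for $x\in V$ and $u\in T$,
such that $\delta(x,u)\le(1+\epsilon)d(x,u)$ whenever $x\in\Ball(u)$. The
finite values are listed, and all others are taken to be $\infty$.
\end{lemma}

\begin{proof}
Put $\sigma(x,u)=d(x,u)-r(u)$, so that $x\in\Ball(u)$ exactly when
$\sigma(x,u)<0$. Number the targets, and let each vertex $x$ rank them in
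lexicographic order of $(\sigma(x,u),u)$. We first find the list $L(x)$ of
the first $\min\{P,|T|\}$ targets of each $x$, with their values of
$\sigma$. This is a nearest-sources computation \cite{RTZ05,HarPeled16}
with shifted starting times, and we include the details.

Keep a priority queue of triples in lexicographic order, initially holding
$(-r(u),u,u)$ for each $u\in T$. Repeatedly remove the least triple
$(s,u,x)$. Discard it if $L(x)$ already contains $u$ or has $P$ entries.
Otherwise add $u$ to $L(x)$ with value $s$, and insert $(s+w,u,y)$ for each
edge $y\to x$ of weight $w$. Each vertex accepts at most $P$ triples, so
this takes time $\tO(mP)$. The pairs $(s,u)$ leave the queue in
nondecreasing order, and every triple $(s,u,x)$ has $s\ge\sigma(x,u)$.

Suppose that $u$ is among the first $P$ targets of $y$. We show by
induction on $d(y,u)$ that it enters $L(y)$ with value $\sigma(y,u)$. If
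$y=u$, the triple $(\sigma(y,u),u,y)$ is in the initial queue. Otherwise
let $y\to x$, of weight $w$, be the first edge of a shortest path to $u$.
Every target $u'$ has $\sigma(y,u')\le w+\sigma(x,u')$, with equality for
$u'=u$. So any target that precedes $u$ at $x$ also precedes it at $y$, and
$u$ is among the first $P$ targets of $x$. By induction, the triple
$(\sigma(y,u),u,y)$ is inserted. When it is removed, each entry of $L(y)$
is either $u$ with the correct value or a target that precedes $u$ at $y$.
There are fewer than $P$ such targets, so the claim follows.

Call $x$ {\em heavy} if $L(x)$ has $P$ entries and all have negative
values, and {\em light} otherwise. A heavy vertex lies in at least $P$
balls, so the set $H$ of heavy vertices has size at most $M/P$. If $x$ is
light, then $L(x)$ contains every $u$ with $x\in\Ball(u)$. For light $x$ we
set $\delta(x,u)=d(x,u)$ for $u\in L(x)$, and $\delta(x,u)=\infty$
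otherwise.

Now form a graph $G'$ on $H\cup T$. It contains all edges of $G$ between
heavy vertices. In addition, for each edge $y\to z$ of weight $w$ with $y$
heavy, and each $u\in L(z)$, it contains an edge $y\to u$ of weight
$w+d(z,u)$. Loops are dropped, and only the lightest of parallel edges is
kept. This takes time $\tO(mP)$. Each edge of $G'$ represents a walk in
$G$, so no distance is smaller in $G'$ than in $G$.

Let $x\in\Ball(u)$ be heavy. A shortest path from $x$ to $u$ stays within
$\Ball(u)$. If all its vertices are heavy, it is a path in $G'$. If not,
let $z$ be its first light vertex and $y$ the preceding one. Then
$u\in L(z)$, so the part of the path from $y$ to $u$ is represented by a
single edge of $G'$. In both cases the distance from $x$ to $u$ in $G'$
equals $d(x,u)$. Applying Lemma~\ref{lem:zwick} to $G'$ gives the values
$\delta(x,u)$ for heavy $x$.
\end{proof}

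To apply this lemma we need the radii before searching. We obtain them by
sampling, as in Cohen's method for estimating neighborhood sizes
\cite{Cohen97}.

\medskip
\noindent{\bf Algorithm BATCH:}
\begin{enumerate}
\item Let $k$ be as in LAYERS, $J=\lfloor\log_2n\rfloor$, and
$P=\lceil(n^\omega/m)^{1/(\omega+1)}\rceil$.
\item For $j=1,\dots,J$, repeat the following $\Theta(\log n)$ times. Place
each vertex in a set $Z$ independently with probability $2^{-j-2}$, and
compute $d(Z,u)=\min_{z\in Z}d(z,u)$ for all $u$ by one run of Dijkstra's
algorithm, using $\Lambda$ if $Z$ is empty. Let $r_j(u)$ be the larger of
$r_{j-1}(u)$ and the median of these trials.
\item Choose the sets $T_j$ as in LAYERS, and let
$\Ball_j(u)=\{x:d(x,u)<r_{j+1}(u)\}$.
\item If $2^j\le P$, search backwards from each $u\in T_j$ until
$\min\{n,2^{j+4}\}$ vertices are settled. Let $\delta_j(x,u)$ be $d(x,u)$
for settled $x$ and $\infty$ for other $x$. If $2^j>P$, split $T_j$ evenly
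into $k$ groups, and obtain $\delta_j$ by applying Lemma~\ref{lem:batch} to
each group with the balls $\Ball_j(u)$.
\item With $\lambda=1/(1+\epsilon)$, estimate $S(v)$ by
$$\tilde S(v)=\sum_{j=0}^J\frac1{p_j}\sum_{u\in T_j}
f_{j,u}(\lambda\delta_j(v,u)).$$
\end{enumerate}

Consider one trial of step~2, and write $K=2^j$. Fewer than $K$ vertices
$x$ have $d(x,u)<\rho_K(u)$, so $d(Z,u)<\rho_K(u)$ with probability less
than $1/4$. Also $d(Z,u)>\rho_{8K}(u)$ with probability at most
$(1-1/(4K))^{8K}<1/4$. By Lemma~\ref{lem:bern}, with high probability all
the medians lie between these bounds. As $\rho_K(u)$ is nondecreasing in
$K$, we then have
$$\rho_{2^j}(u)\le r_j(u)\le\rho_{2^{j+3}}(u)$$
for all $u$ and $0\le j\le J+1$. Thus Lemma~\ref{lem:error} applies, and
$|\Ball_j(u)|<2^{j+4}$.

In both cases of step~4 we get $\delta_j(v,u)\ge d(v,u)$ for all $v$, and
$\lambda\delta_j(v,u)\le d(v,u)$ for $v\in\Ball_j(u)$. For
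$v\notin\Ball_j(u)$, the value $f_{j,u}(d(v,u))$ is already the maximum of
$f_{j,u}$. Therefore, for every $v$,
$$f_{j,u}(\lambda d(v,u))\le f_{j,u}(\lambda\delta_j(v,u))
\le f_{j,u}(d(v,u)),$$
and so $\hat S_\lambda(v)\le\tilde S(v)\le\hat S_1(v)$. Two applications of
Lemma~\ref{lem:error} show that, with high probability, every $v$ satisfies
$$(1-2\epsilon)S(v)\le\tilde S(v)\le(1+\epsilon)S(v).$$

Step~2 takes time $\tO(m)$. By (\ref{eq:size}), a level with $2^j\le P$
takes time $O(kn2^j)=O(kmP)$. At any other level, each group has at most
$\lceil2n/2^j\rceil\le3n/2^j<3n/P$ targets, and their balls have total size
at most $48n$. Each group therefore takes time
$\tO(mP+(n/P)^\omega/\epsilon)$. The infinite values in step~5 are handled
by a global total, as before. Our choice of $P$ makes both $mP$ and
$(n/P)^\omega$ of order $(mn)^{\omega/(\omega+1)}$. Rescaling $\epsilon$
gives the following.

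\begin{theorem}\label{thm:fast}
With high probability, BATCH estimates the centrality of every vertex of a
directed graph with weights in $[1,W]$ within a $(1+\epsilon)$ factor, in
time $\tO((mn)^{\omega/(\omega+1)}/\epsilon^3)$.
\end{theorem}

\section{The Lower Bound}\label{sec:lower}

We reduce from triangle detection. Vassilevska Williams and Williams
\cite{VW18} showed that a combinatorial algorithm for detecting a triangle
in an $s$-vertex graph in time $O(s^{3-\eta})$, for some $\eta>0$, would
give a truly subcubic combinatorial algorithm for Boolean matrix
multiplication. The best known combinatorial algorithms save only
subpolynomial factors \cite{AFKLM24,CLW26}. The word ``combinatorial'' is
informal, and means roughly that fast matrix multiplication is not used.
Moreover, other hardness hypotheses have recently been refuted \cite{AV26}.
We therefore state our result as a reduction, which holds for algorithms of
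every kind.

Unfolding triangles into paths through four layers is standard, and was
applied to exact centrality by Abboud, Grandoni, and Vassilevska Williams
\cite{AGV15}. We add leaves and a long detour, so that one missing path
changes a centrality by a large factor.

Fix an integer $\beta\ge2$. Let $F$ be a tripartite graph with parts
$A,B,C$, where $1\le|A|=t\le s=|B|=|C|$, and with $e$ edges between $B$ and
$C$. Put
$$\ell=8\beta(t+1),\qquad N=2t+2s+1+\ell,\qquad D=2\beta N.$$

\noindent{\bf The graph $G_F$:}
\begin{enumerate}
\item Start with $A\cup B\cup C$. Add a {\em terminal} $a'$ for each
$a\in A$, and one more terminal $o$. Give each of the $t+1$ terminals edges
to $D$ leaves of its own.
\item For the edges $ab$, $bc$, and $ca$ of $F$, add the edges $a\to b$,
$b\to c$, and $c\to a'$ respectively.
\item Add an edge from each $a\in A$ to every terminal except $a'$.
\item Add a {\em detour} $z_1\to\dots\to z_\ell$. Every vertex off the
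detour gets an edge to $z_1$ and an edge from $z_\ell$.
\end{enumerate}

This graph is unweighted and strongly connected. It has $\Theta(st)$
vertices, of which $N$ are not leaves, and $\Theta(e+st)$ edges. Let $G_F'$
be the weighted graph in which the detour is replaced by a single vertex
$z$, with incoming edges of weight $1$ and outgoing edges of weight $\ell$.

\begin{lemma}\label{lem:gap}
In both $G_F$ and $G_F'$, a vertex $a\in A$ has $S(a)<D(\ell+1)/\beta$ if
it lies in a triangle of $F$, and $S(a)\ge D(\ell+1)$ otherwise. In $G_F'$,
every vertex $x\notin A$ has $S(x)\ge D(\ell+1)$.
\end{lemma}

\begin{proof}
Every vertex is within distance $\ell+1$ of $a$. Any path that starts and
ends off the detour, but uses it, has length at least $\ell+1$. The leaves
of terminals other than $a'$ are at distance $2$ from $a$. A path from $a$
to a leaf of $a'$ that avoids the detour must begin $a\to b\to c\to a'$, so
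one exists exactly when $a$ lies in a triangle. In that case
$$S(a)\le4(t+1)D+N(\ell+1)
=\frac{D\ell}{2\beta}+\frac{D(\ell+1)}{2\beta}<\frac{D(\ell+1)}{\beta}.$$
Otherwise the $D$ leaves of $a'$ alone contribute $D(\ell+1)$.

In $G_F'$, a vertex of $B\cup C$ can reach the leaves of $o$ only through
$z$. A terminal or one of its leaves can reach the leaves of another
terminal only through $z$. Finally, $z$ is at distance at least $\ell$ from
each of at least $2D$ leaves.
\end{proof}

\begin{theorem}\label{thm:lower}
Fix $1\le\theta<2$, $\alpha\ge1$, and $\eta>0$. Suppose that, for strongly
connected directed graphs with $m=\Theta(n^\theta)$ edges, one of the
following problems can be solved with probability $2/3$ in time
$O(n^{1-\eta}\sqrt m)$:
\begin{enumerate}
\item[(a)] estimating all centralities of an unweighted graph within a
factor $\alpha$;
\item[(b)] finding, in a graph with integer weights between $1$ and $n$, a
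vertex whose centrality is within a factor $\alpha$ of the largest.
\end{enumerate}
Then triangles in $s$-vertex graphs can be detected in time
$O(s^{3-\eta'})$ for some $\eta'>0$, by an algorithm that is combinatorial
if the given one is.
\end{theorem}

\begin{proof}
Taking three copies of the vertex set makes the input tripartite. Pad $B$
and $C$ with a complete bipartite graph that is not adjacent to $A$, so
that $|B|=|C|=s$ and $e=\Theta(s^2)$ after doubling $s$. Split $A$ into
$O(s/t)$ groups of size $t=\lceil s^{2/\theta-1}\rceil\le s$, adding
isolated vertices if necessary. Each group, together with $B$ and $C$,
forms a graph $F$. Choose $\beta>\alpha^2$. The graphs $G_F$ and $G_F'$
have $n=\Theta(st)=\Theta(s^{2/\theta})$ vertices and
$m=\Theta(s^2)=\Theta(n^\theta)$ edges.

By Lemma~\ref{lem:gap}, solving (a) on $G_F$ decides whether $F$ has a
triangle. So does solving (b) on $G_F'$ and then computing the exact
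centrality of the vertex returned. We repeat each call $O(\log s)$ times
and take the majority answer. The total time is
$$\tO\bigl((s/t)(s^2+s^2t\,n^{-\eta})\bigr)
=\tO\bigl(s^{4-2/\theta}+s^{3-2\eta/\theta}\bigr),$$
and both exponents are less than $3$.
\end{proof}

In the remaining case $\theta=2$, the time in Theorem~\ref{thm:main} is
already near-linear in the size of the input.

For $\theta=1$ the reduction makes a single call, on a graph of size
$O(s^2)$. Thus a near-linear algorithm for sparse directed graphs,
combinatorial or not, would detect triangles in time $\tO(s^2)$. Time
$s^{2+o(1)}$ is at present known only if the matrix multiplication exponent
is $2$. In that event the exponent of Theorem~\ref{thm:fast} for sparse
graphs tends to $4/3$. Taking $t=s^{1/2}$ and $e=s^{3/2}$ shows that any
exponent below $4/3$ would detect triangles in truly subquadratic time in
the unbalanced graphs studied in \cite{ABFK24}. We do not determine the
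best exponent for unrestricted algorithms.

For sparse graphs with polynomially bounded weights and fixed $\epsilon$,
Theorem~\ref{thm:lower} has a converse. Zwick's algorithm reduces to
$\tO(1)$ min-plus products whose finite entries are integers of size
$\tO(1)$, and each of these reduces to $\tO(1)$ Boolean products. So
Theorem~\ref{thm:fast} holds with $\omega$ replaced by the exponent of any
Boolean matrix multiplication algorithm, and $2\omega/(\omega+1)<3/2$
whenever $\omega<3$. Improving the exponent $3/2$ combinatorially is
therefore {\em equivalent} to truly subcubic combinatorial Boolean matrix
multiplication.

\section{Distance Queries}\label{sec:query}

We now suppose that individual distances can be queried. We assume only
that $d(u,u)=0$, that $d(v,u)>0$ for $v\ne u$, and that the triangle
inequality holds.

For symmetric distances, Chechik et al.\ \cite{CCK15} sample each $u$ with
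weight about $1/n+d(p,u)/S(p)$, where $p$ is a random pivot. Without
symmetry a pivot may be of no use to vertices more central than itself. Our
algorithm PIVOT recognizes the vertices that a pivot does serve, removes
them, and samples more heavily for those that remain.

\medskip
\noindent{\bf Algorithm PIVOT:}
Let $U=V$ and $k=\lceil144\epsilon^{-2}\ln n\rceil$. Repeat the following
for $\lceil10\ln n\rceil$ rounds, or until $U$ is empty.
\begin{enumerate}
\item Let $N=|U|$, and choose $p\in U$ uniformly at random. Query all
distances to and from $p$.
\item Let $\gamma(u)=1/N+d(p,u)/S(p)$. Place each $u\in V$ in a set $T$
independently with probability $q_u=\min\{1,k\gamma(u)\}$.
\item For each $v\in U$, compute
$$\hat S(v)=\sum_{u\in T}d(v,u)/q_u
\qquad\mbox{and}\qquad
L(v)=\max\{N\,d(v,p),\,S(p)\}.$$
If $\hat S(v)\ge L(v)/8$, output $\hat S(v)$ and remove $v$ from $U$.
\end{enumerate}

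Fix $U$, $p$, and $v\in U$. The expected value of $\hat S(v)$ is $S(v)$,
and
$$d(v,u)\le d(v,p)+d(p,u)\le L(v)\gamma(u).$$
Hence each nonconstant term of $\hat S(v)$ is at most $L(v)/k$. Let
$\mu=\max\{S(v),L(v)/16\}$. By Lemma~\ref{lem:bern},
\begin{equation}\label{eq:pivot}
|\hat S(v)-S(v)|\le\epsilon\mu
\end{equation}
with probability at least $1-2/n^3$. With high probability, then,
(\ref{eq:pivot}) holds for all vertices in all rounds. If $S(v)<L(v)/16$,
it gives $\hat S(v)<(1+\epsilon)L(v)/16<L(v)/8$, and nothing is output for
$v$. So every output has $\mu=S(v)$, and has relative error at most
$\epsilon$.

On the other hand, if $L(v)\le4S(v)$ then (\ref{eq:pivot}) gives
$\hat S(v)\ge3S(v)/4>L(v)/8$, and $v$ is removed. Let $v$ and $p$ be
independent and uniform in $U$. By symmetry, $S(p)>S(v)$ with probability
at most $1/2$. For each $v$, fewer than $N/4$ vertices $p$ can have
$d(v,p)>4S(v)/N$. Therefore $L(v)\le4S(v)$ with probability at least $1/4$.
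Since $1-2/n^3>4/5$, each round removes at least a fifth of $U$ in
expectation. After the last round the expected size of $U$ is at most
$n(4/5)^{10\ln n}<1/n$, so $U$ is empty with high probability.

The weights $\gamma(u)$ sum to $n/N+1\le2n/N$. Thus step~3 makes at most
$2kn$ queries in expectation, whatever the size of $U$.

\begin{theorem}\label{thm:query}
For any asymmetric distance function on $n$ points, PIVOT estimates all
centralities within a $(1+\epsilon)$ factor with high probability, using
$O(\epsilon^{-2}n\log^2n)$ queries and time in expectation.
\end{theorem}

The distances $d(v,u)$ in the sum of step~3 may be overestimated by a
factor of $1+\epsilon$. As $(1+\epsilon)^2<2$, both conclusions about the
test $\hat S(v)\ge L(v)/8$ still hold, and the relative error is at most
$3\epsilon$. For planar directed graphs with polynomially bounded integer
weights and fixed $\epsilon$, Thorup's oracle \cite{Thorup04} returns such
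estimates in time $O(\log\log n)$ each, after $\tO(n)$ preprocessing.
Step~1 takes two runs of Dijkstra's algorithm. Hence all centralities of a
strongly connected planar graph with such weights can be approximated
within a $(1+\epsilon)$ factor in expected time $\tO(n)$.

\end{document}
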